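# Quadratic differentials with prescribed singularities: a proof by ribbon graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendron and Tahar determined which residues a primitive meromorphic quadratic differential can have in each connected component of each stratum. We give a short proof of their whole classification. Existence is proved with ribbon graphs with legs, on which splitting a zero and adding a handle both amount to inserting a short edge. The sporadic families of obstructions all follow from one degree bound for the trace of an abelian differential.

## 1. Introduction

A quadratic differential on a compact Riemann surface $X$ of genus $g$ is a nonzero meromorphic section $\xi$ of $K_X^{\otimes2}$. It is *primitive* when it has no global square root. Up to a change of coordinate, its germ at a point is determined by its order and, at a pole of even order, by a residue. The orders add up to $4g-4$, but there is no residue theorem. This raises the following question.

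> *Which residues occur in a given connected component of a stratum of primitive quadratic differentials?*

Gendron and Tahar answered it completely in [GT]. This article gives a new and much shorter proof of their answer.

### 1.1. Definitions

A *zero* is a singularity of order $a\ge-1$, $a\neq0$. Its *degree* is $d=a+2$, so that its cone angle is $d\pi$. A *pole of order $b$* is a singularity of order $-b\le-2$. Singularities are *odd* or *even* according to their order. In signatures and other lists, $x^{[k]}$ stands for $k$ copies of $x$. Strata and their components always consist of primitive differentials.

Let $p$ be the number of even poles. We assume $p\ge1$, since otherwise there is no residue to prescribe. The *residue* of an even pole is the period of $\sqrt\xi$ around it. It is defined up to sign, and its square is the quadratic residue of [GT]. A *configuration* is a vector $r\in\mathbf C^p$ whose entries at the double poles are nonzero. We write configurations up to signs, a common nonzero factor, and permutations of poles of equal order.

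### 1.2. Positive genus

**Theorem 1.1.** *If $g\ge2$, every configuration is realized in every connected component of every stratum.*

In genus one, the *index* of a smooth closed curve is the number of half-turns of its tangent relative to the horizontal foliation. The *rotation number* $\rho$ is the gcd of the orders of the singularities and of the indices of two simple curves forming a basis of homology. The components of a primitive stratum correspond through $\rho$ to the odd common divisors of the orders ([Boi], [CG, Theorem 3.12]).

**Theorem 1.2.** *If $g=1$, every configuration is realized in every connected component, with exactly the following exceptions:*

1. *$r=0$ in the strata $(4p;-4^{[p]})$ and $(2p-1,2p+1;-4^{[p]})$;*
2. *$r=(1^{[s]})$ in the strata $(2s;-2^{[s]})$ and $(s-1,s+1;-2^{[s]})$, for $s$ even;*
3. *$r=0$ in the components $\rho=1$ of $(6;-6)$ and $(3,3;-6)$, and in the component $\rho=3$ of $(12;-6,-6)$.*

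### 1.3. The Riemann sphere

In genus zero, strata are connected, and a differential is primitive if and only if it has an odd singularity. The next statement collects Theorems 1.3–1.7 and 1.9 of [GT].

**Theorem 1.3.** *Let $g=0$. If there are at least four odd singularities, every configuration is realized. If there are two, a configuration fails to be realized exactly in the following cases.*

**(Z)** *$r=0$, at least one odd singularity is a zero, and the sum $\tilde a$ of the orders of the even zeros is less than $2p$.*

**(A)** *All poles are double, and $r$ consists of coprime positive integers with sum $T$. Moreover, $d_1,d_2$ being the degrees of the odd zeros, either $T$ is odd and $T<\max(d_1,d_2)$, or $T$ is even and $T<d_1+d_2$.*

**(S)** *There are exactly two zeros, of degrees $d_1\le d_2$, and the data appear in the following table, where $m\ge0$ and $b\ge2$ is even.*

| Type | Orders of the poles | Residues | $d_1$ | $d_2-d_1$ |
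|---|---|---|---|---|
| U1 | $2^{[2m+2]}$ | $(\lambda,\lambda,1^{[2m]})$ | $2m+1$ | 2 |
| U2 | $b,b,4^{[m]}$ | $(1,1,0^{[m]})$ | $b+2m-1$ | 2 |
| U3 | $4,2^{[2m]}$ | $(0,1^{[2m]})$ | $2m+1$ | 2 |
| E1 | $2^{[2m+3]}$ | $(\lambda,\kappa,1^{[2m+1]})$, $\lambda\pm\kappa=\pm1$ | $2m+3$ | 0 |
| E2 | $b,b+2,4^{[m]}$ | $(1,1,0^{[m]})$ | $b+2m+1$ | 0 |
| E3 | $4,2^{[2m+1]}$ | $(1,1^{[2m+1]})$ | $2m+3$ | 0 |

The configurations excluded by Theorems 1.2 and 1.3 are called *exceptional*.

### 1.4. Relation to other work

The three theorems are due to Gendron and Tahar. Their proof combines many families of flat constructions with the smoothing of twisted differentials, a resonance stratification, and their earlier classification for abelian differentials. None of their results is used here. We rely only on the classification of components [Boi, CG] and on the strip decomposition of a flat surface of infinite area [HKK].

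Several ideas are borrowed.

- Building differentials from half-planes and cylinders goes back to [St] and [Boi], and is the method of [GT].
- Splitting zeros and adding handles come from [KZ] and [La].
- For graphs without legs, Lemma 2.1 is a standard fact on non-bipartite graphs; see [DGY, Appendix A].
- The proofs that (Z) and (A) are obstructions, Lemma 6.3, and the cylinder gluing of Section 7.1 are streamlined versions of arguments in [GT].
- The subtractions of Section 6 are familiar from the theory of weighted trees of Boccara and Zannier (see [PZ]), and are also used in [GT].

When there are two zeros, all poles are double and $T=d_1+d_2$, the problem is a case of the Hurwitz problem solved in [Pa]. For two zeros on the sphere, the number of solutions is given in [CGPT] by an alternating sum. As noted there, deciding when it vanishes leads to delicate identities.

The simplifications have three sources. Lemma 2.1 handles both complex residues and changes of signature by linear algebra. The trace argument of Section 3.2 replaces the analysis of graphs and the chain of surgeries behind the sporadic obstructions. Finally, three constructions (two in Section 5, and Lemma 6.1), together with double covers, replace the separate families of examples.

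### 1.5. Organization

Section 2 sets up the graphs and the operations on them. Section 3 proves that exceptional configurations are not realized. The remaining sections realize all other configurations, in genus zero in Sections 4 to 7 and in positive genus in Section 8.

## 2. Background and tools

### 2.1. Graphs with legs

A *graph* is a connected ribbon graph with legs. Each vertex carries a nonempty cyclically ordered set of *prongs*, whose number is its *degree*. Some prongs are paired into *edges*, which have positive lengths. The others are *legs*. The boundary of a face runs through corners, sides of edges, and legs. If it has $k\ge1$ legs, they cut it into $k$ *stretches*.

Prolong the legs to half-lines. Glue a half-plane along each stretch, and a half-infinite cylinder along each face without legs. This gives a quadratic differential whose horizontal saddle connections are the edges. A vertex of degree $d$ is a zero of degree $d$, or a marked regular point if $d=2$. A face with $k$ legs is a pole of order $k+2$, which we call the *order* of the face.

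In a face of even order, give the stretches alternating signs. A face without legs is positive. Corners and sides inherit these signs, and the residue is the signed sum of the lengths of the sides. The residues are therefore given by a linear map $L\colon\mathbf R^{\text{edges}}\to\mathbf R^p$.

**Lemma 2.1.** *A graph is primitive if and only if $L$ is surjective.*

*Proof.* The differential is a square exactly when its horizontal foliation is orientable. This means that all faces are even and that their signs can be chosen so that the two corners adjacent to each prong are opposite. In that case the components of $L$ add up to zero.

Conversely, suppose $\sum c_FL_F=0$ is a nontrivial relation. Label each corner of an even face $F$ by $c_F$ times its sign, and each corner of an odd face by $0$. Labels are opposite across a leg. By the relation, they are also opposite across an edge. By connectedness they all have the same nonzero absolute value, and their signs orient the foliation. ∎

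**Lemma 2.2.** *Let $\mathcal C$ be a component of a stratum.*

1. *A real configuration realized in $\mathcal C$ is realized by a graph in $\mathcal C$.*
2. *If $\operatorname{Re}(\lambda r)$ is a configuration realized in $\mathcal C$ for some $\lambda\in\mathbf C^*$, then $r$ is realized in $\mathcal C$.*

*Proof.* The gluing makes sense for complex lengths with positive real parts. One draws each stretch as a broken line between two horizontal half-lines and takes the region above it, and similarly for cylinders. The residues are still given by $L$, and shrinking the imaginary parts does not change the component.

Every differential in $\mathcal C$ has this form after multiplication by a generic constant. Indeed, its vertical separatrices then cut it into half-planes and strips with one zero on each boundary line [HKK, Proposition 2.4]. The edges are the saddle connections crossing the strips, and the legs are the horizontal rays issuing from the zeros into the half-planes. Taking real parts and rescaling proves (1).

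For (2), take a graph with residues $\operatorname{Re}(\lambda r)$ and add suitable imaginary parts, using Lemma 2.1. ∎

The exceptional configurations of a component are those lying in a finite union of linear subspaces defined over $\mathbf R$. If $r$ is not exceptional, then $\operatorname{Re}(\lambda r)$ is a nonexceptional configuration for generic $\lambda$. **It therefore suffices to construct differentials with real residues $r_j\ge0$.**

A simple cycle of a graph, pushed to one side, turns through one extra half-plane for each prong on that side. Its index is thus, up to sign, the number of these prongs.

### 2.2. Splitting and merging zeros

**Lemma 2.3.** *Let a real configuration be realized by a primitive differential of genus $g$. It remains realized after each of the following changes.*

1. *(Splitting.) Replace a zero by several zeros with the same total order. In genus one, $\rho$ is replaced by its gcd with the new orders.*
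2. *(Merging.) Replace two zeros of degrees $d,d'$ by one of degree $d+d'+2$, and $g$ by $g+1$. The resulting graph has an arbitrarily short loop, shorter than all other edges, with $d$ prongs on one side and $d'$ on the other. If $g=0$, its rotation number can be any common divisor of $d$ and of the new orders.*

*Proof.* Take a graph, and let $e^\pm$ be the prongs of a new edge of length $\varepsilon$. To split or to merge, replace vertices as follows:
$$(h_1,\dots,h_i,h'_1,\dots,h'_j)\ \longrightarrow\ (h_1,\dots,h_i,e^+),\ (h'_1,\dots,h'_j,e^-),$$
$$(h_1,\dots,h_d),\ (h'_1,\dots,h'_{d'})\ \longrightarrow\ (e^+,h_1,\dots,h_d,e^-,h'_1,\dots,h'_{d'}).$$
In both cases the faces and their legs are preserved, and two corners are replaced by the sides of the new edge. The residues change by $O(\varepsilon)$. By Lemma 2.1, a change of size $O(\varepsilon)$ in the old lengths restores them, and the new graph is primitive. To split into more than two zeros, repeat, splitting off those of order $-1$ first. Splitting does not alter the indices of curves away from the vertex.

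Now merge in genus zero. A simple path joining the two old vertices becomes a cycle crossing the new loop once, so these two cycles form a basis of homology. The loop has index $\pm d$. If the path begins with the prong $h_i$, its index is $\pm(c-i)$ with $c$ independent of $i$. We can give $i$ any value modulo $d$ by choosing where the list $h_1,\dots,h_d$ starts. ∎

### 2.3. Attaching faces

The following operations preserve the genus and primitivity.

**Leaf.** In a corner of a face $F$, insert a loop of length $x>0$ enclosing $b-2$ new legs. The new face has order $b$, and residue $x$ if $b$ is even. The vertex gains $b$ prongs. If the corner has sign $\epsilon$, the residue of $F$ changes by $\epsilon x$.

**Doubling.** Let an edge of length $\ell$ have a side on $F$. On that side, add a parallel edge of length $\ell+x$, with $x\ge0$. Put an odd number of legs at each end of the new digon. The new face has residue $x$ and any prescribed even order $b\ge4$. The two ends gain $j$ and $b-j$ prongs, for any even $j$ with $2\le j\le b-2$. If the side has sign $\epsilon$, the residue of $F$ changes by $\epsilon x$.

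**Pair insertion.** Take an edge of length $\ell\ne x$. If $\ell<x$, replace it by three parallel edges of lengths $\ell,x-\ell,\ell$. If $\ell>x$, shorten it to $\ell-x$ and attach two leaves of length $x$ next to it, at opposite ends and on opposite sides. This creates two double poles of residue $x$, adds two prongs at each end, and changes no other residue.

Doubling with $x=0$ adds a residueless face and changes no other residue. We use it on the following graphs.

**Lemma 2.4.** *Consider a vertex with two loops $e,f$, whose prongs are, in cyclic order,*
$$e,\ c_1\text{ legs},\ f,\ c_2\text{ legs},\ e,\ c_3\text{ legs},\ f,\ c_4\text{ legs},$$
*with $\sum c_i$ even. There are lengths making this graph primitive and residueless if and only if all $c_i$ are odd. Suppose that $e$ is then doubled any number of times, adding $J$ prongs in total at its second end. If $D$ is the gcd of the orders of the poles, then*
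$$\rho=\gcd(c_1+c_2+1,\ c_2+c_3+1+J,\ D).$$

*Proof.* The unique face reads $e,c_3,f,c_2,e,c_1,f,c_4$. Its residue is a nonzero linear form vanishing at some positive lengths exactly when it equals $\pm(2\ell_e-2\ell_f)$, that is, when all $c_i$ are odd. For the formula, count the prongs on one side of the innermost copy of $e$ and on one side of $f$. ∎

## 3. Obstructions

Let $Y$ be the canonical double cover of $\xi$, with involution $\tau$, and let $\omega$ be a square root of the pullback of $\xi$. An odd zero of degree $d$ lifts to one zero of $\omega$, of order $d-1$. An odd pole of order $b$ lifts to one residueless pole of order $b-1$. An even pole of order $b$ lifts to two poles of order $b/2$, and we rescale so that their residues are $\pm r_j$.

### 3.1. A degree bound

Let $\eta\ne0$ be a meromorphic 1-form on $\mathbf P^1$. If its poles are simple with integer residues, then $\eta=df/f$, where the degree $N$ of $f$ is the sum of the positive residues. If it has no residues, then $\eta=df$, where the degree $N$ of $f$ is the sum of the orders of the poles, each decreased by one. In both cases $f$ has local degree $d$ at a zero of $\eta$ of order $d-1$, so
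$$d\le N.\tag{3.1}$$

**Proposition 3.1.** *Configurations satisfying (Z) or (A) are not realized.*

*Proof.* Here $Y=\mathbf P^1$. If $r=0$, write $\omega=df$ with $f\circ\tau=-f$. Then $f$ vanishes above the odd zeros, so
$$\sum_{\text{odd zeros}}d_i\ \le\ \deg f=\sum_{\text{poles}}(b_j-2).\tag{3.2}$$
Whether there are one or two odd zeros, this inequality is equivalent to $\tilde a\ge2p$.

Suppose that all poles are double, with coprime positive integer residues. Write $\omega=df/f$ with $f\circ\tau=1/f$ and $\deg f=T$. At the two fixed points of $\tau$, the function $f$ takes the values $\pm1$ with local degrees $d_1,d_2$. The other points of the fibres over $\pm1$ are paired by $\tau$. If the fixed points lie in the same fibre, $T$ is even and at least $d_1+d_2$. Otherwise $T$ is odd and at least $\max(d_1,d_2)$. ∎

### 3.2. The trace argument

Suppose that all poles are even and that there are two zeros, of odd degrees $d_1\le d_2$. Let $h$ be an involution of $Y$ that exchanges the points above the zeros and has quotient $\pi\colon Y\to\mathbf P^1$. Define the trace $\eta$ by $\pi^*\eta=\omega+h^*\omega$.

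The form $\eta$ vanishes to order at least $d_1-1$ at the image of the zeros, and $\eta\neq0$ if $d_1\ne d_2$. Its residue at a point is the sum of the residues of $\omega$ in the fibre. Its pole order is at most the largest pole order in the fibre. A double pole of $\omega$ fixed by $h$ gives at most a simple pole of $\eta$.

**Proposition 3.2.** *Configurations satisfying (S) are not realized.*

*Proof.* Choose the coordinate on $Y=\mathbf P^1$ so that $\tau(z)=-z$, and let $h(z)=z_1z_2/z$. For U3 and E3, take $z_1=z_2$ above the pole of order 4. For the other types, take $z_1,z_2$ above the first two poles of the table. Choose them so that the two residues add up to $1$ for E1, and to $0$ otherwise.

For U1, U3, E1 and E3, the trace has simple poles with integer residues. For U2 and E2 it has no residues. The number $N$ is bounded as follows.

| Type | U1 | U2 | U3 | E1 | E2 | E3 |
|---|---|---|---|---|---|---|
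| $N\le$ | $2m$ | $b-2+2m$ | $2m$ | $2m+2$ | $b+2m$ | $2m+2$ |

Each bound equals $d_1-1$, so (3.1) forces $\eta=0$. This is impossible for the U types, since $d_1\ne d_2$. It is impossible for the E types, since $\eta$ has a pole at $\pi(z_1)$. ∎

**Proposition 3.3.** *The configurations listed in Theorem 1.2 are not realized.*

*Proof.* First consider the strata with two zeros. Then $Y$ has genus two, and we take for $h$ its hyperelliptic involution. It commutes with $\tau$, so it permutes the two fixed points of $\tau$. It fixes neither, because $h\ne\tau$ and point stabilizers are cyclic.

In case (1) we have $N\le2p<d_1$, and in case (2) we have $N\le s<d_1$. Since $d_1\ne d_2$, this contradicts (3.1).

For $(3,3;-6)$ with $r=0$, we have $N\le4<d_1$, so $h^*\omega=-\omega$. Thus $h$ descends to an involution of the torus that exchanges the zeros $u,v$ and fixes the pole $P$. Hence $u+v-2P$ is the divisor of a function $f$, and $\xi$ is a constant multiple of $f^3dz^2$. So $\rho=3$.

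Splitting a zero now gives all the cases with one zero, except $(12;-6,-6)$. A residueless graph in that stratum has three edges and two faces, each with at least two sides.

Suppose that each face has three sides. Two sides of the same edge on one face would be consecutive, which would require a second vertex. So each face borders each edge once. Both residues then have the form $\pm\ell_1\pm\ell_2\pm\ell_3$. They vanish at the same positive lengths, so the two forms agree up to sign, contradicting Lemma 2.1.

Hence one face has two sides, of equal lengths and opposite signs. The graph is therefore obtained by doubling an edge of a residueless graph with one face. The latter is primitive, since an orientation of its foliation would extend. Lemma 2.4 applies with all $c_i=1$ and $J\in\{2,4\}$, and gives $\rho=1$. ∎

## 4. Differentials with an odd pole or with vanishing residues

In Sections 4 to 7 the genus is zero. We begin with the cases that reduce to a single zero.

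**Proposition 4.1.** *Suppose that there is an odd pole, and also a second odd pole or a nonzero residue. Then the configuration is realized.*

*Proof.* Start with one vertex carrying the legs of an odd pole. Attach as leaves the other odd faces, with arbitrary lengths, and the faces of nonzero residue. There is now a loop, and doubling it provides the residueless faces. Finally, split the zero. ∎

**Proposition 4.2.** *If there are exactly two odd singularities, at least one of them a zero, and $\tilde a\ge2p$, then $r=0$ is realized.*

*Proof.* By splitting, we may assume that there is one even zero $w$. We only have to control the degrees of the odd zeros, which satisfy (3.2). Write $2k_1,\dots,2k_p$ for the numbers of legs of the even faces. All doublings below have $x=0$.

*Two odd zeros $u,v$, of degrees $2\alpha+1$ and $2\beta+1$.* Here (3.2) reads $\alpha+\beta+1\le\sum k_i$.

If $\alpha+\beta+1\ge p$, choose integers $1\le c_i\le k_i$ with sum $\alpha+\beta+1$. Let $j$ satisfy $\sum_{i<j}c_i\le\alpha<\sum_{i\le j}c_i$. Take a path $u,w,v$ with two edges of length 1, whose face will be the $j$-th. Put $2(\alpha-\sum_{i<j}c_i)$ legs at $u$ and $2(\beta-\sum_{i>j}c_i)$ legs at $v$. This uses $2c_j-2$ legs. Put the remaining ones at $w$, an odd number on each side of the path, so that the residue is zero. For $i<j$, obtain the $i$-th face by doubling $uw$, giving $2c_i$ prongs to $u$. For $i>j$, do the same with $vw$ and $v$.

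If $\alpha+\beta+1<p$, take a loop of length 2 at $w$, with edges $wu$ and $wv$ of length 1 on opposite sides of it. In each of the two faces put all the legs at $w$, an odd number on each side of the pendant edge. Both residues vanish. Double $uw$ $\alpha$ times and $vw$ $\beta$ times, giving two prongs to $u$ or $v$ each time. Obtain the remaining faces by doubling the loop.

*One odd zero $u$ of degree $2\alpha+1$, and an odd face with $2k_0+1$ legs.* Here (3.2) reads $\alpha\le k_0+\sum_{i\ge1}k_i$.

If $\alpha<p$, use the last construction without $v$, with the odd face on that side of the loop. If $\alpha\ge p$, write $\alpha=c_0+\dots+c_p$ with $0\le c_0\le k_0$ and $1\le c_i\le k_i$ for $i\ge1$. Start from an edge $uw$ whose face is the odd one, with $2c_0$ of its legs at $u$. Double this edge $p$ times, giving $2c_i$ prongs to $u$. ∎

Among the cases with an odd pole, there remains $r=0$ with one odd pole and at least three odd zeros. Let $a_1$ be the smallest odd order of a zero, and $a'$ the sum of the orders of the other zeros. Then $a_1+a'\ge4p-1$. If $a_1\le2p-1$, then $a'\ge2p$. Otherwise $a'\ge2a_1>2p$. So Proposition 4.2 and splitting apply.

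## 5. Two zeros, with even poles that are not all double

In this section and the next, all poles are even and there are two zeros $u,v$, of odd degrees $d_u\ge d_v$. The sum $d_u+d_v$ is the total order of the poles.

**Proposition 5.1.** *If the poles are not all double, every nonzero configuration that does not satisfy (S) is realized.*

Call a face *open* if it has legs, and let $n_0$ be the number of residueless faces.

Suppose that a face has a side on an edge $uv$. Using a doubling, or a leaf next to that side, we can attach to it a new face of order $b$. The $b$ new prongs can be divided between $u$ and $v$ in any even numbers, except that a residueless face must give at least two to each. In the constructions below, some prongs are thus *forced* at each vertex, and all others can be distributed in pairs at will.

**Construction I.** Start with one edge $uv$, of length $\ell$. Its face $H$ has an even number of legs at each vertex.

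**Construction II.** Start with two edges $uv$, of lengths $\ell_1,\ell_2$. One face $H$ has an even number of legs, possibly zero, at each vertex. The other face $F$ has an odd number at each vertex.

In both cases, take the sides of $H$ to be positive. If $H$ has legs at a vertex, it has a negative corner there. Faces of nonzero residue can be attached in such a corner as leaves, which we call *counterweights*. Let $W$ be the sum of their residues.

The remaining faces are attached along the edges $uv$. In I they are attached to $H$, with positive sign. In II they are attached to $F$, with either sign, since the two sides of $F$ are opposite. The prescribed residues are obtained under the following conditions.

- In I, the number $2\ell=r_H+W-(\text{sum of the remaining residues})$ must be positive.
- In II, some signed sum $\sigma$ of $r_F$ and the remaining residues must satisfy $|\sigma|<r_H+W$. We then take $\ell_{1,2}=(r_H+W\pm\sigma)/2$.

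*Proof of Proposition 5.1.*

**Step 1: $d_v=1$ or $d_v<2n_0$.** Use I with $H$ open, and residueless if $n_0>0$. Put all its legs at $u$, and make every other face of nonzero residue a counterweight. If $n_0>0$, there is now a loop at $u$. Obtain $(d_v-1)/2$ of the other residueless faces by doubling $uv$, giving two prongs to $v$ each time. Obtain the rest by doubling the loop.

From now on, $d_v\ge\delta:=\max(3,2n_0+1)$.

**Step 2: the general case.** Suppose that there are a face $H$ of largest residue and an open face $F\ne H$. Choose $F$ residueless if $n_0>0$. Use II without counterweights. It forces $\delta$ prongs at each vertex, so only $\sigma$ has to be found.

List the residues other than $r_H$ as $x_1\ge x_2\ge\cdots$, padded with zeros. Their alternating sum lies in $[0,r_H]$. It equals $r_H$ only if $x_1=r_H$ and $x_{2i}=x_{2i+1}$ for all $i\ge1$. In that case, if some $x_{2i}$ lies strictly between $0$ and $r_H$, giving both $x_{2i}$ and $x_{2i+1}$ the minus sign yields $\sigma=r_H-2x_{2i}$, which works.

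Two situations remain. Either the only open face has strictly the largest residue, or

$(*)$ the nonzero residues are all equal to $1$, and their number $2m$ is even.

**Step 3: one open face $H$.** Use I. If $H$ has at least four legs, force two at each vertex and make all double poles counterweights. Each of them can go to either vertex, so all degrees $d_v\ge3$ are reached.

Suppose that $H$ has two legs and that there are $s$ double poles. Write $d_v=2n+1$, so that $2n\le s+1$. Put the legs at $u$. Attach the $n$ double poles of smallest residue at $v$, and the others as counterweights at $u$. If $r_H$ is strictly the largest residue, then $\ell>0$. Under $(*)$ we have $n\le m$ and $\ell=m-n$. This is positive unless $n=m$, which is type U3 or E3.

**Step 4: $(*)$ holds with $m\ge2$, and there are at least two open faces.** Choose open faces $H\neq F$, with $r_H=1$ if possible and then with $r_F=0$ if possible. Use II, forcing two legs of $H$ at $u$.

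If $r_H=1$, take as counterweight at $u$ a face of smallest order among those of residue 1 other than $H$ and $F$. If $r_H=0$, all faces of residue 1 are double poles, and we take two of them. In both cases $r_H+W=2$ and we can take $\sigma=0$.

Let $B$ be the total order of the counterweights, and $n'$ the number of residueless faces other than $H$ and $F$. At most $\delta$ prongs are forced at $v$, and $5+B+2n'$ at $u$. Since $m\ge2$, the remaining faces of residue 1 have total order at least $B$. Hence $d_u+d_v\ge8+2B+4n'$. As $d_u$ is odd and at least $d_v$, we get $d_u\ge5+B+2n'$, as required.

**Step 5: $(*)$ holds with $m=1$.** Let $P,Q$ be the faces of residue 1, with orders $b_P\ge b_Q$. Write $d_u+d_v=b_P+b_Q+4n_0+\Delta$, where $\Delta\ge0$ vanishes exactly when all residueless faces have order 4.

If $b_P\ge4$, use I with $H=P$, forcing two legs and the counterweight $Q$ at $u$. This works whenever $d_u\ge b_Q+2n_0+3$. Otherwise $d_v\le d_u\le b_Q+2n_0+1$. Then either $\Delta=0$ and the type is U2 or E2, or
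$$\Delta=2,\qquad b_P=b_Q,\qquad d_u=d_v.\tag{5.1}$$
If $b_P=2$ and $\Delta=0$, then $d_v\ge2n_0+1$ gives type U2.

We are left with (5.1), and with $b_P=2$, $\Delta>0$. In both cases some residueless face has at least four legs. Take it as $H$ in I, force two legs at each vertex, and make $P$ and $Q$ counterweights. Apart from these, $2n_0+1$ prongs are forced at each vertex. In case (5.1), put one counterweight at each vertex. If $b_P=2$, each counterweight is a pair of prongs that can go to either vertex. ∎

## 6. Two zeros, with all poles double

Let $r$ consist of $s$ positive numbers, so that $d_u+d_v=2s$. The graphs have no legs, and the residues are the perimeters of the faces. Condition (A) implies $T\le2s-2$, and is equivalent to this inequality when $d_v=1$.

### 6.1. Reducing and expanding

A family of positive numbers *reduces* to $S$ if $S$ can be reached by repeatedly replacing two unequal members by their difference. For example, $x_1<x_2\le\dots\le x_n$ reduces to its alternating sum, which lies in $(0,x_n]$.

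Take a face of perimeter $|x-y|$ with a corner at $u$, and attach there a leaf of length $\min(x,y)$. This gives two faces of perimeters $x$ and $y$, both with a corner at $u$. Hence a face of perimeter $S$ can be *expanded*, at a vertex it touches, into any family $\mathcal A$ that reduces to $S$. The vertex gains $2(|\mathcal A|-1)$ prongs.

A triple of positive numbers is *degenerate* if one member is the sum of the other two.

**Lemma 6.1.** *Let $r$ consist of two families $\mathcal A,\mathcal B$, reducing to $S,S'$, and of one more number $y$. If $(S,S',y)$ is not degenerate, then $r$ is realized with degrees $2|\mathcal A|+1$ and $2|\mathcal B|+1$.*

*Proof.* If the strict triangle inequalities hold, realize the triple by three edges $uv$. Each face then touches both vertices. Otherwise take one edge $uv$ with a leaf at each end, the outer face having the largest perimeter. In both cases we can arrange that the face $S$ touches $u$ and the face $S'$ touches $v$. Expand them there. ∎

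**Lemma 6.2.** *If $d_v=1$ and (A) fails, then $r$ is realized.*

*Proof.* A single face is realized by one edge $uv$. So it suffices to show, by induction on $s$, that $r$ reduces to one number. For $s\ge2$ the entries are not all equal, since (A) fails. If the smallest entry $x$ occurs once, take the alternating sum.

Otherwise replace one copy of $x$ and the largest entry by their difference. The group generated by the entries is unchanged, so we need only check the bound when they are coprime integers. If $x=1$, the new sum is $T-2\ge2(s-1)-1$. If $x\ge2$, all new entries but one are at least 2, and the same bound holds. ∎

### 6.2. Adding equal residues

**Lemma 6.3.** *Let $r$ be obtained from $r'$ by adjoining $j\ge1$ pairs $(x,x)$. If $r'$ is realized with degrees $(d_u-2j,d_v-2j)$, then $r$ is realized with degrees $(d_u,d_v)$, unless it satisfies (A).*

*Proof.* We add one pair at a time. If at some stage every edge has length $x$, then $r/x$ consists of integers, contains $1$, and has even sum at most $2s-2$. So (A) holds. If an edge $uv$ has length different from $x$, use pair insertion on it.

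In the remaining case, pass to the dual graph, whose vertices we call *nodes*. It has a single cycle, made of the edges $uv$, with trees attached on the side of $u$ or of $v$. The degree of $u$ is the length of the cycle plus twice the number of nodes on its side, and similarly for $v$. The perimeter of a node is the sum of the incident lengths. Conversely, any such weighted graph is the dual of a graph with two vertices.

All edges of the cycle have length $x$. Let $PR$ be an edge of length $y\ne x$ nearest to the cycle, with $P$ the nearer end. By symmetry, assume that it lies on the side of $u$. We add two nodes $X,X'$ of perimeter $x$. Nodes carry along their other descendants, and everything off the cycle goes on the side of $u$ unless we say otherwise.

*Suppose that $P$ is on the cycle*, and let $PQ$ be an edge of the cycle, possibly a loop. Join $X'$ to $P$ on the side of $v$, with length $x$.

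- If $y>x$, give $PR$ the length $y-x$, and join $X$ to $R$ with length $x$.
- If $y<x$, delete $PR$, give $PQ$ the length $y$, and add a path $Q,X,R$ with lengths $x-y,\ y$.

*Suppose that $P$ is not on the cycle.* It is joined to its parent by an edge of length $x$. Detach it and put $X$ in its place. Delete $PR$, and choose an edge $QQ'$ of the cycle.

- If $y>x$, replace $QQ'$ by a path $Q,P,R,Q'$ with lengths $x,\ y-x,\ x$, and join $X'$ to $P$ with length $x$.
- If $y<x$, replace $QQ'$ by a path $Q,P,X',Q'$ with lengths $x,\ y,\ x-y$, and join $R$ to $Q'$ with length $y$.

In all four cases the old perimeters are unchanged and both degrees increase by two. ∎

### 6.3. The induction

**Proposition 6.4.** *Every configuration that does not satisfy (A) and is not of type U1 or E1 is realized.*

*Proof.* We use induction on $s$. By Lemma 6.2, we may assume $d_v\ge3$.

**Distinct entries.** For $s=3$, apply Lemma 6.1. For $s\ge4$, let $y<y'$ be the two largest entries. Divide the others into families of sizes $(d_u-3)/2$ and $(d_v-1)/2$, which reduce to numbers $S,S'<y$. Adjoining $y$ or $y'$ to the first family gives the triples
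$$(y-S,\ S',\ y')\qquad\text{and}\qquad(y'-S,\ S',\ y).$$
The first is degenerate only if $y'-y=S'-S$. The second is degenerate only if $y'-y=S\pm S'$. These conditions are incompatible, so Lemma 6.1 applies.

If a value $x$ is repeated, let $r'$ be obtained by removing two copies of it, and give $r'$ the degrees $(d_u-2,d_v-2)$. By induction and Lemma 6.3, we are done unless $r'$ is exceptional.

**No value occurs three times.** An exceptional $r'$ has the form $(y,y)$, $(\lambda,\kappa,\lambda+\kappa)$ or $(y,y,y',y')$. Indeed, those satisfying (A) are proportional to $(1,1)$, $(1,1,2)$ or $(1,1,2,2)$. In the first case $r$ is of type U1.

Let $r=(\lambda,\kappa,\lambda+\kappa,x,x)$, where $x\notin\{\lambda,\kappa,\lambda+\kappa\}$. For degrees $(5,5)$, apply Lemma 6.1 to the families $(x,\lambda)$ and $(x,\kappa)$. The triple $(|x-\lambda|,|x-\kappa|,\lambda+\kappa)$ is not degenerate. For degrees $(7,3)$, $r'$ is exceptional only if $\lambda=\kappa$. We then remove $(\lambda,\lambda)$ instead, which leaves a nonexceptional triple.

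Finally, let $r=(x,x,y,y,y',y')$, relabelled so that $x<y<y'$. For degrees $(7,5)$, realize $(x,y-x,y,y',y')$ with degrees $(5,5)$ as above and expand $y-x$. For degrees $(9,3)$, one of $y'/x$ and $y'/y$ differs from 2. Keeping those two pairs gives a nonexceptional $r'$.

**Some value occurs three times.** Take the smallest such value as $x$. Then $r$ and $r'$ have the same set of values.

First, $r'$ does not satisfy (A). Otherwise, after normalization, it contains $1$ at least twice. If $x=1$, then $r$ satisfies (A) as well. If $x\ne1$, then $1$ occurs exactly twice, so all other entries of $r'$ and of $r$ equal 2. Again $r$ satisfies (A).

So $r'$ is of type U1 or E1, while $r$ is not. This forces $r=(\lambda^{[4]},\nu^{[2m]})$ with $m\ge2$, or $r=(\lambda^{[3]},|\lambda\pm\nu|,\nu^{[2m+1]})$ with $m\ge1$, where $\lambda\ne\nu$. Write $\{\lambda,\nu\}=\{\alpha<\beta\}$. We have $\beta\ne2\alpha$, since otherwise $r$ satisfies (A). By Lemma 6.3 it suffices to realize $(\alpha^{[3]},\beta^{[3]},\beta\pm\alpha)$ with degrees $(7,7)$, and $(\alpha^{[4]},\beta^{[4]})$ with degrees $(9,7)$. The latter follows from the former by expanding $\beta-\alpha$.

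The families $(\alpha,\beta,\beta)$, $(\alpha,\alpha,\beta)$ and $(\beta-\alpha,\alpha,\beta)$ reduce to $\alpha$, $|\beta-2\alpha|$ and $\beta-|\beta-2\alpha|$ respectively.

- For $\beta+\alpha$, the first two families give the nondegenerate triple $(\alpha,|\beta-2\alpha|,\beta+\alpha)$.
- For $\beta-\alpha$ with $\beta<2\alpha$, the first and third give the nondegenerate triple $(\alpha,2\beta-2\alpha,\alpha)$.
- For $\beta-\alpha$ with $\beta>2\alpha$, realize $(\beta-\alpha,\beta-\alpha,2\alpha)$ by three edges $uv$. Expand each of the first two faces at $u$ into $(\alpha,\beta)$, and the last at $v$ into the third family. ∎

## 7. More zeros on the sphere

To finish the proof of Theorem 1.3, we treat the strata with even poles and at least three zeros.

### 7.1. Two odd zeros

The case $r=0$ is Proposition 4.2. Let $r\neq0$ be a configuration that does not satisfy (A). By splitting, we may assume that there is one even zero, of order $2l>0$.

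**Suppose that $r$ consists of coprime integers at $s$ double poles, with $T\le2s-2$.** Then $r$ contains $1$. Replace its $l+1$ largest entries by their sum $S$. We claim that the new configuration is realized with two zeros of degrees $d_1,d_2$. This is clear if it has one entry.

Otherwise it still contains $1$ and has sum $T$, so it does not satisfy (A). The entry $S$ is at least twice every other entry, which excludes U1. Type E1 would force all other entries to equal $S/2$. Then $l=1$ and $r=(1^{[s]})$ with $s\ge4$ even, and $r$ would satisfy (A). This proves the claim.

Now take a vertex with $l+1$ leaves whose lengths are the removed entries. Its outer face has perimeter $S$. Truncate the half-cylinders of circumference $S$ in the two surfaces, and glue them together. This realizes $r$.

**In all other cases**, $r$ does not satisfy (A) for any signature with two zeros. We can split a zero starting from the degrees $(d_1+2l,d_2)$ or $(d_1,d_2+2l)$, unless both satisfy (S). That happens only if $l=1$, $d_1=d_2=d$, and $r$ is of type U1, U2 or U3 for the degrees $(d,d+2)$.

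For these types, we pull back a differential by a double cover of the sphere. One branch point is regular, and gives the zero of order 2. The other is a singularity of order $-1$ or $-3$, and gives a regular point or a residueless pole of order 4. The differential below has a zero of degree $d$ and the following further data.

| Type | Branch point of order | Even poles | Residues | Exists by |
|---|---|---|---|---|
| U1 | $-1$ | $2^{[m+1]}$ | $(\lambda,1^{[m]})$ | Lemma 6.2 |
| U2, $m$ even | $-1$ | $b,4^{[m/2]}$ | $(1,0,\dots,0)$ | Prop. 5.1 or Lemma 6.2 |
| U2, $m$ odd | $-3$ | $b,4^{[(m-1)/2]}$ | $(1,0,\dots,0)$ | Prop. 4.1 |
| U3 | $-3$ | $2^{[m]}$ | $(1^{[m]})$ | Prop. 4.1 |

In the first row (A) fails: if the entries are commensurable, their normalized sum is $T/2$, and $T\ge2s-1=4m+3$.

### 7.2. At least four odd zeros

If the only pole is a double pole, it suffices to rescale any differential of the stratum. Otherwise the orders of the zeros have nonnegative sum. Let $a_1\le a_2$ be the two smallest odd orders, and $a'$ the sum of the other orders of zeros. Then $a'$ is even and positive. Moreover $a'\ge a_1+a_2$, with equality only when the zeros are $(a,a,a,a)$ with $a\ge1$.

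By splitting, we are done unless the signature with zeros $(a_1,a_2,a')$ satisfies (Z) or (A).

- In case (Z), $a'\le2p-2$ while $a_1+a_2+a'\ge4p-4$. So $a'=a_1+a_2$ and all poles have order 4.
- In case (A), $s\le T\le d_1+d_2-2=a_1+a_2+2$ while $a_1+a_2+a'=2s-4$. So $a'=a_1+a_2$ and all residues are equal.

In both cases the number of poles is even. The signature with zeros $(a,a,-1,-1)$ and half of the poles has just been treated. Pull back such a differential by the double cover branched at the two zeros of order $-1$. This completes the proof of Theorem 1.3. ∎

## 8. Quadratic differentials in higher genus

### 8.1. Genus one

We first treat one zero. Fix the poles and an odd common divisor $\rho$ of their orders. Every even pole has order at least $2\rho$.

**Proposition 8.1.** *With one zero, every nonexceptional configuration is realized with rotation number $\rho$.*

*Proof.* There are three cases.

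**The poles are not all double, and $r\ne0$ or some pole is odd.** Let $\Sigma$ be the total order of the poles. Consider the genus zero signature with these poles and two zeros of degrees $\rho$ and $\Sigma-\rho$.

Condition (A) does not apply. Condition (S) would require at least two even poles and $\Sigma-2\rho\le2$, hence exactly two double poles. Condition (Z) would require an odd pole, and then the even zero has order $\Sigma-\rho-2\ge4p-2\ge2p$. So $r$ is realized. Merge the two zeros with rotation number $\rho$.

**All poles are double.** Here $\rho=1$. It suffices to realize a subconfiguration, obtained by deleting pairs of equal entries, by a one-vertex graph with an arbitrarily short loop. Pair insertion on that loop then restores the deleted entries.

If some value has odd multiplicity, keep one copy of each such value. Apply Lemma 6.2 and merge the two zeros.

Otherwise, since $r$ is not exceptional, we can keep $(x,x,y,y)$ with $x<y$. Take three loops whose ends occur in the order $1,2,3,1,2,3$. There are two faces, each bordering every loop once. Give the first loop the length $y-x$. Replace each of the other two by parallel loops of lengths $\varepsilon$ and $x-\varepsilon$, the two short ones facing different faces. The perimeters are $x,x,y,y$. The graph is primitive, because three of its faces are pairwise adjacent.

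**All poles are even and $r=0$.** Let $k_1\ge\dots\ge k_p$ be the numbers of legs of the faces, so that $k_1\ge4$. Apply Lemma 2.4 to the first face, and obtain the others by doubling $e$. Then $J=j_2+\dots+j_p$, where $j_i$ is any even number in $[2,k_i]$.

For $\rho=1$, take $c_1=c_2=1$. We need $\gcd(3,c_3+2+J,D)=1$. This is automatic unless all poles have order divisible by 6. In that case $c_3+J$ takes two values differing by 2, one of which works, unless $p=1$ and $k_1=4$. This is the exception $(6;-6)$.

For $\rho\ge3$, take $c_1=1$ and $c_2=\rho-2$. We need $\rho$ to divide $c_3-1+J$. This number takes every even value from $2(p-1)$ to $\sum k_i-\rho-1$, and each $k_i$ is at least $2\rho-2$.

- If $p=1$, it takes the value $0$.
- If $p\ge3$, it takes at least $2\rho-3\ge\rho$ consecutive even values.
- If $p=2$, it takes the value $2\rho$ unless $k_1+k_2\le3\rho$. This forces $\rho=3$ and $k_1=k_2=4$, which is the exception $(12;-6,-6)$. ∎

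*Proof of Theorem 1.2.* By Proposition 3.3, only existence remains. Splitting settles every case with several zeros, except those for which the signature with one zero is exceptional. There are three such cases.

*The configurations (1) and (2).* Put $s=2p$ in case (1), so that the poles have total order $2s$ in both cases. By Theorem 1.3, $r$ is realized in genus zero with two odd zeros of degrees $d$ and $1$ and one even zero, for every odd $d\le s-1$. Merging the two odd zeros gives the orders $(a,2s-a)$ for every even $a$ with $2\le a\le s$. Merging the zero of degree 1 with the even zero gives them for every odd $a\le s-3$. These are all the pairs except $(s-1,s+1)$.

A signature with at least three zeros is a splitting of $(a,2s-a)$, where $a$ is its smallest order. If $a=s-1$, its zeros are $(1,1,2)$ or $(1,1,1,1)$, and it is also a splitting of $(2,2)$.

*One residueless pole of order 6, with $\rho=1$.* Unless the zeros are $(3,3)$, some order is prime to 3. Split the zero starting from the component $\rho=3$ of $(6;-6)$.

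*Two residueless poles of order 6, with $\rho=3$.* The zeros are $(3,9)$, $(6,6)$, or a splitting of $(6,6)$. By Proposition 4.2, $r=0$ is realized in genus zero with zeros of degrees $(5,3,6)$, and with zeros of degrees $(3,3,8)$. Merge the zeros of degrees $3,6$ in the first case and $3,3$ in the second, with rotation number 3. ∎

### 8.2. Genus at least two

*Proof of Theorem 1.1.* By Theorem 1.2, a genus one signature containing $-1$ has no exceptional configuration. Merging two zeros, one of them of order $-1$, gives any signature with one zero in the next genus. By splitting and induction on $g$, every configuration is realized in every stratum of genus $g\ge2$.

By [CG, Theorem 1.3], a primitive stratum of genus $g\ge2$ with an even pole is connected, unless its signature is $(2n;-2l)$ or $(n,n;-2l)$ with $n$ and $l$ odd. Here $n=l+2g-2\ge3$. These strata have two components, one hyperelliptic and one not.

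The hyperelliptic component consists of the pullbacks, under double covers branched at the pole, of genus zero differentials with signature
$$(n-1,-1^{[2g]};-l-1)\qquad\text{or}\qquad(n,-1^{[2g+1]};-l-1).$$
These have at least four odd singularities, and pulling back doubles the residue. So Theorem 1.3 provides every residue.

For the other component, let $a\ge3$ be the order of a zero. Replace this zero by two points of orders $-1$ and $a-3$, realize the residue in genus $g-1$, and merge the two points. The resulting graph has a unique shortest edge. It is a loop with one prong on one side and $a-1\ge2$ prongs on the other.

A hyperelliptic involution preserving the differential would preserve the graph, and hence this loop. It would fix the vertex of the loop and act on its prongs by a half-turn, so the two ends of the loop would be opposite. They are not, so the differential lies in the nonhyperelliptic component. ∎
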